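# The congruence module of the Duke-Imamoglu-Ikeda lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the Duke-Imamoglu-Ikeda lift, of degree $n$ and weight $k\ge 2n+2$, of a primitive form $f$. At the ordinary primes $p>2k$ of large Galois image, we show that the congruence module of $F$ is measured exactly by $\langle F,F\rangle/(\Omega^+\Omega^-)^{n/2}$, where $\Omega^\pm$ are the Eichler-Shimura periods of $f$. We deduce a converse to Katsurada's conjecture: the modulus of any congruence between the Fourier coefficients of $F$ and those of a form orthogonal to all lifts divides an explicit product of special values of $L$-functions.

## 1. Introduction

By theorems of Hida [Hi1] and Ribet [Ri2], the large congruence primes of an elliptic primitive form $f$ are exactly the divisors of $\langle f,f\rangle/\Omega^+\Omega^-$. Following Doi, Hida and Ishii [D-H-I], Katsurada [Ka3] raised the corresponding question for a lift of $f$.

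**Problem.** *Determine, by means of special values of $L$-functions of $f$, the primes modulo which the lift is congruent to a non-lift.*

For the Duke-Imamoglu-Ikeda lift $F$ of degree $n$ and weight $k$, he conjectured that every large prime dividing the algebraic part of $L(k,f)\prod_{i=1}^{n/2-1}L(2i+1,f,\mathrm{Ad})$ has this property. He proved this under auxiliary non-divisibility conditions. See [Br] and [Ka2] for $n=2$, Brown and Keaton [B-K] for lower bounds with multiplicities, and Dummigan [Du] for the shape of the congruent forms.

These results produce congruences. For that purpose it is enough to find *one* integral form whose $F$-component has a denominator. To exclude congruences one has to control *all* integral forms, and to our knowledge no upper bound by $L$-values was known for $n\ge4$. Our main result is as follows (cf. Theorems 6.1 and 6.2).

*Let $k\ge 2n+2$. Let $\mathfrak P$ lie above $p>2k$, and let $f$ be ordinary at $\mathfrak P$ with large Galois image. Scale $F$ to be integral and non-zero modulo $\mathfrak P$. Then the highest power of $\mathfrak P$ modulo which $F$ is congruent to a cusp form orthogonal to $F$ is exactly the power dividing*
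$$\langle F,F\rangle/(\Omega^+\Omega^-)^{n/2}.$$
*If $F$ is congruent modulo $\mathfrak P^r$ to a cusp form orthogonal to all lifts, then $\mathfrak P^r$ divides the algebraic part of*
$$L(k,f)\prod_{i=1}^{n/2-1}L(2i+1,f,\mathrm{Ad})\prod_{i=1}^{n/2}\zeta(1-2i).$$

The second bound is attained under the hypothesis on a quadratic twist made in [Ka3]. The congruences meant here are those of Fourier coefficients. Their relation to congruences of eigenvalues is explained in Section 6. We do not treat non-ordinary primes.

We prove that the pullback of a suitable Siegel Eisenstein series of degree $2n$ is a *perfect* pairing on the local lattice of cusp forms containing $F$. For this we use the pullbacks to $Sp_n\times Sp_N$ for all $N\ge n$. When $N$ is large, their Fourier coefficients generate all cusp forms modulo $\mathfrak P$ under $U(p)$, because $U(p)$ is a Frobenius splitting. If something were lost in passing from $N$ to $N-1$, a Klingen Eisenstein series would be congruent to a cusp form, and Kato's theorem rules this out.

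This descent imitates Rallis's tower property for theta lifts. The use of Selmer groups to govern Eisenstein congruences goes back to Ribet [Ri1] and, for Klingen series, to Urban and Skinner-Urban [S-U]. Twisted pullbacks were studied by Böcherer and Schmidt [B-S]. The Galois representations that we use rest on Arthur's classification [A].

In Section 2 we give a criterion for the non-existence of certain cusp forms. In Section 3 we study the Eisenstein series, and in Section 4 we prove that the pairing is perfect. In Section 5 we construct the auxiliary character, and in Section 6 we treat the lifts.

**Notation.** Throughout, $n\ge2$ and $k\ge2n+2$ are even, and $p>2k$ is a prime. We fix an isomorphism $\mathbf C\simeq\overline{\mathbf Q}_p$. We write $\mathfrak O,\mathfrak P,\mathbf F$ and $\mathrm{ord}$ for its valuation ring, maximal ideal, residue field and valuation. We write $x\doteq y$ if $x$ is a unit multiple of $y$, and put $\mathbf e(x)=\exp(2\pi\sqrt{-1}x)$.

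Put $\varGamma^{(d)}=Sp_d(\mathbf Z)\subset GL_{2d}(\mathbf Z)$. All Siegel modular forms have level a power of $2$. A form is *integral* if its Fourier coefficients lie in $\mathfrak O$. Its order is the least order of its coefficients, and it is *primitive* if this is $0$. The group $\varGamma^{(d)}$ preserves orders, by the $q$-expansion principle [F-C]. Let $S_l$ be the lattice of integral cusp forms of weight $l$ for $\varGamma^{(n)}$, and $\overline S_l$ its reduction, viewed as a space of Fourier series.

Frobenius elements are geometric, and $G_p$ is a decomposition group at $p$. We write $\varepsilon$ for the cyclotomic character and $\omega$ for its reduction. The unramified character of $G_p$ sending Frobenius to $u$ is denoted by $\lambda(u)$.

## 2. Hecke operators and Galois representations

Consider forms of degree $d$ and even weight $l>d+1$. At an odd prime $q$, an eigenform has $2d+1$ standard Satake parameters $1,\beta_1^{\pm1},\dots,\beta_d^{\pm1}$. Let $e_i(q)$ be the Hecke operator whose eigenvalue is their $i$-th elementary symmetric function, and put
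$$A_i=p^{(l-1)+\dots+(l-i)}e_i(p).$$
Let $\mathbf H_d$ be the polynomial ring over $\mathfrak O$ in the $A_i$ and the $e_i(q)$, for $1\le i\le d$ and $q\nmid2p$. Let $U$ be the operator replacing the Fourier coefficients $c(T)$ by $c(pT)$.

**Lemma 2.1.** *The ring $\mathbf H_d$ preserves integrality. In level one, its action on Fourier series modulo $\mathfrak P$ depends only on $l \bmod (p-1)$, and $A_d$ acts as $U^2$.*

*Proof.* This is clear for $e_i(q)$. Let $t_j$ be the double coset of $\mathrm{diag}(p1_j,1_{d-j},p^{-1}1_j,1_{d-j})$. By [Gr, §3],
$$A_i=p^{(l-d-1)i}\Big(t_i+\sum_{j<i}m_jt_j\Big),\qquad m_j\in\mathbf Z.$$
Write a coset in $t_j$ as an element of $\varGamma^{(d)}$ times $\left(\begin{smallmatrix}{}^tD^{-1}&B\\0&D\end{smallmatrix}\right)$. Let $p^{s_1},\dots,p^{s_d}$ be the elementary divisors of $D$, so that $s=\sum s_a\le j$. The orbit of the coset under translations has
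$$p^{\sum_{a\le b}\max(s_a+s_b,0)}\ge p^{(d+1)s}$$
elements. Summation over the orbit multiplies each Fourier term by this number or by $0$, and $\det D^{-l}=p^{-ls}$. So the contribution of the orbit to $A_i$ is divisible by $p^{(l-d-1)(i-s)}$.

Only the orbits with $s=i$ survive modulo $\mathfrak P$, and their contribution is independent of $l$. For $i=d$ there is one such orbit. It has $D=p1_d$ and gives $U^2$. $\square$

We call an eigenform *ordinary* if the eigenvalues $a_i$ of the $A_i$ are units. We then put $u_j=a_j/a_{j-1}\in\mathbf F^\times$, with $a_0=1$. Its parameters at $p$ can be numbered so that $p^{l-j}\beta_j$ is a unit reducing to $u_j$.

The following combines [A] with [BGGT, Theorem 2.1.1]. See [Sc, §5.1] and [T, §4.1].

**Theorem 2.2.** *To a cuspidal eigenform of degree $d$ and weight $l>d+1$ is attached a $(2d+1)$-dimensional $p$-adic representation $\rho$ of $G_{\mathbf Q}$. It is unramified at $q\nmid2p$, and crystalline at $p$ with Hodge-Tate weights $0,\pm(l-1),\dots,\pm(l-d)$. At every odd prime, including $p$, its Frobenius eigenvalues are the standard Satake parameters.*

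In the ordinary case the Newton and Hodge polygons coincide. By weak admissibility, $\rho|G_p$ then has a $d$-dimensional subrepresentation $\rho^+$ whose constituents are unramified twists of the $\varepsilon^{l-j}$. Their reductions form the set
$$\mathcal T=\{\omega^{l-j}\lambda(u_j)\mid 1\le j\le d\},$$
and the residual constituents of $\rho/\rho^+$ lie in $\mathcal T^{-1}\cup\{1\}$.

We call the eigenform *separated* if $\mathcal T\cap\mathcal T^{-1}=\emptyset$. In that case every finite subquotient $B$ of a lattice in $\rho$ has a unique $G_p$-submodule $B^+$ such that all constituents of $B^+$, and none of $B/B^+$, lie in $\mathcal T$. For a character $\psi$ put
$$\mathrm{Sel}(B,\psi)=\mathrm{Ker}\big(H^1(\mathbf Z[1/2p],B\otimes\psi)\to H^1(G_p,(B/B^+)\otimes\psi)\big).$$
For the trivial representation $\mathbf 1$ we take $\mathbf 1^+=0$.

Until the end of Section 4, $\mathfrak m$ is the system of $\mathbf H_n$-eigenvalues modulo $\mathfrak P$ of an ordinary separated eigenform in $S_k$. We write $\bar\rho_{\mathfrak m}$ for its semisimple residual representation. An even primitive character $\chi$ of conductor $2^c\ge32$ is called *admissible* if it satisfies three conditions.

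- **(A1)** $L(1-j,\psi)$ is a unit whenever $j\ge2$, $\psi\in\{\bar\chi,\bar\chi\chi_{-4},\bar\chi^2\}$ and $\psi(-1)=(-1)^j$.
- **(A2)** In $\mathbf F$ we have $\chi(p)^2\neq1$, and $\chi(p)\ne u_j^{\pm1}$ for all $j$.
- **(A3)** For all $j$ we have $\mathrm{Sel}(\mathbf 1,\bar\chi^2\omega^j)=0$, and $\mathrm{Sel}(B,\bar\chi\omega^j)=0$ for every constituent $B$ of $\bar\rho_{\mathfrak m}$.

We assume that such a $\chi$ exists, and fix it. Let $N>n$, and let $l>N+1$ satisfy $l\equiv k \bmod (p-1)$. Take an eigenform in $S_l$ belonging to $\mathfrak m$, and adjoin to its parameters at each odd $q$ the numbers
$$(\chi(q)q^{j-l})^{\pm1},\qquad n<j\le N.\tag{2.1}$$
We obtain a system of eigenvalues for $\mathbf H_N$. Its reduction $\mathfrak m_N$ depends only on $\mathfrak m$ and $\chi$. It is ordinary, with $u_j=\chi(p)$ for $j>n$, and it is separated by (A2).

**Proposition 2.3.** *If $l>2N$, no cuspidal eigenform of degree $N$ and weight $l$ belongs to $\mathfrak m_N$.*

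*Proof.* Let $\rho$ be the representation of such a form. Let $L$ be a stable lattice over a finite extension of $\mathbf Z_p$, with uniformizer $\varpi$. The residual constituents are those of $\bar\rho_{\mathfrak m}$, the $N-n$ characters $\chi\omega^{l-j}$, and the inverses of these characters. We say that the characters $\chi\omega^j$ have *type $\chi$*. By (A2) no other constituent has this type.

Consider a subquotient $0\to B\to E\to B'\to0$ of $L/\varpi^m$, where $B'$ has type $\chi$ and $B$ is irreducible and not of this type. Then $E^+$ maps onto $B'$, with kernel $B^+$. Hence $E/B^+$ splits over $G_p$, and the class of $E$ lies in one of the groups in (A3). So $E$ splits.

By interchanging adjacent factors of a composition series, we find a submodule of $L/\varpi^m$ made up of exactly the constituents of type $\chi$. It is unique, and its formation is exact. In the limit we get a subrepresentation $\rho'\subset\rho$ of dimension $N-n$.

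The residual constituents of $\rho'|G_p$ lie in $\mathcal T$, so $\rho'\subset\rho^+$. Therefore $\det\rho'$ is $\varepsilon^h$ times a character of finite order, with $h\ge(N-n)(l-N)$. On the other hand, the standard parameters of a unitary spherical representation of $Sp_N(\mathbf Q_3)$ have absolute values between $3^{-N}$ and $3^N$. Thus $h\le(N-n)N$, contrary to $l>2N$. $\square$

## 3. Pullbacks of Siegel Eisenstein series

Let $P$ be the Siegel parabolic subgroup of $Sp_d$. Let $\mathcal I_d$ be the module of locally constant functions $\Phi:Sp_d(\mathbf Z_2)\to\mathfrak O$ such that
$$\Phi\big(\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)\sigma\big)=\chi(\det D)\Phi(\sigma).$$
For even $l>d+1$ put
$$E_{l,\Phi}(Z)=\sum_{\sigma\in P(\mathbf Z)\backslash\varGamma^{(d)}}\Phi(\sigma)j(\sigma,Z)^{-l}.$$
The group $\varGamma^{(d)}$ acts on these series by translating $\Phi$. The Siegel operator acts by restricting $\Phi$ to $Sp_{d-1}(\mathbf Z_2)$.

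Let $d$ be even. Let $\varphi$ be an $\mathfrak O$-valued Schwartz function on $\mathrm{Sym}_d(\mathbf Q_2)$, and $\check\varphi$ its inverse Fourier transform, which is again $\mathfrak O$-valued. Define $\Phi\in\mathcal I_d$ on matrices with lower row $(C,D)$ and $\det C\neq0$ by
$$\Phi=\check\varphi(C^{-1}D)\,\chi(|\det C|_2\det C)\,|\det C|_2^{-l},$$
and by $0$ elsewhere. Its level does not depend on $l$. We write $E^d_l(\varphi)$ for $E_{l,\Phi}$. By Siegel's formula (cf. [Sh]),
$$E^d_l(\varphi)=\sum_{T\in\mathrm{Sym}_d(\mathbf Z[1/2])_{>0}}\varphi(T)\,a^d_l(T)\,\mathbf e(\mathrm{tr}\,TZ),$$
$$a^d_l(T)=\frac{(-2\pi\sqrt{-1})^{dl}}{2^{d(d-1)/2}\,\Gamma_d(l)}(\det T)^{l-(d+1)/2}\prod_{q\ne2}b_q(T,\chi(q)q^{-l}).\tag{3.1}$$
Here $\Gamma_d(l)=\pi^{d(d-1)/4}\prod_{j=0}^{d-1}\Gamma(l-j/2)$, and $b_q$ is the Siegel series. If $\chi_T$ is the quadratic character attached to $(-1)^{d/2}\det T$, then
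$$b_q(T,X)=\frac{(1-X)\prod_{i=1}^{d/2}(1-q^{2i}X^2)}{1-\chi_T(q)q^{d/2}X}\,F_q(T,X),\qquad F_q(T,X)\in1+X\mathbf Z[X].$$
We apply the functional equation of $F_q$ [Ka1] and those of the Dirichlet $L$-functions. The gamma factors and the powers of $\pi$ cancel, and we get
$$a_l^d(T)=u(T)\,v(T)^l\,\frac{L(1-l+d/2,\bar\chi\chi_T)}{L(1-l,\bar\chi)\prod_{i=1}^{d/2}L(1-2l+2i,\bar\chi^2)}\prod_{q\ne2}F_q(T,\bar\chi(q)q^{l-d-1}).\tag{3.2}$$
Here $u(T)$ is a unit, $v(T)$ is a power of $2$ times a fourth root of unity, and neither depends on $l$.

**Lemma 3.1.** *For even $d$ and $\Phi\in\mathcal I_d$, the series $E_{l,\Phi}$ is integral, and its reduction depends only on $l\bmod 4(p-1)$.*

*Proof.* Suppose first that $\Phi$ is supported where $\det C\in\mathbf Z_2^\times$. Then $E_{l,\Phi}=E_l^d(\varphi)$ with $\varphi$ independent of $l$. The assertion follows from (3.2), (A1) and Kummer's congruences, since the factor at $q=p$ is congruent to $1$.

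Every $\Phi$ is a finite sum of $\varGamma^{(d)}$-translates of such functions. We conclude by the $q$-expansion principle, using the Hasse invariant to compare different weights. $\square$

For an $\mathfrak O$-valued Schwartz function $\xi$ on $M_{n,N}(\mathbf Q_2)$ put
$$\theta_\xi(Z)=\sum_{R\in M_{n,N}(\mathbf Z[1/2])}\xi(R)\,\mathbf e(\mathrm{tr}(R\,{}^tRZ)/2).$$

**Lemma 3.2.** *Let $8\mid N$, and let $\xi$ and a Schwartz function $\varphi_0$ on $\mathrm{Sym}_n(\mathbf Q_2)$ be $\mathfrak O$-valued. There is a function $\varphi$, independent of $l$, such that the coefficient of $\mathbf e(\mathrm{tr}\,Z_2/2)$ in $E_l^{n+N}(\varphi)(Z_1\perp Z_2)$ is a unit multiple of*
$$\theta_\xi(Z_1)\,E^n_{l-N/2}(\varphi_0)(Z_1).$$
*If $\varphi_0(1_n)=1$, then $E_k^n(\varphi_0)\not\equiv0 \bmod\mathfrak P$.*

*Proof.* Let $T_2=\frac12 1_N$, $T=\left(\begin{smallmatrix}T_1&R/2\\ {}^tR/2&T_2\end{smallmatrix}\right)$ and $T'=T_1-\frac12R\,{}^tR$. For odd $q$, the matrix $T$ is equivalent to $T'\perp T_2$ over $\mathbf Z_q$, and $T_2$ is a sum of hyperbolic planes. Now $b_q(T,q^{-s})$ is the local density representing $T$ by $s$ hyperbolic planes. Hence
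$$b_q(T,X)=b_q(T_2,X)\,b_q(T',q^{N/2}X).$$
By (3.1), $a_l^{n+N}(T)$ equals $a_l^N(T_2)\,a^n_{l-N/2}(T')$, up to a unit independent of $T$. By (3.2) and (A1), both $a_l^N(T_2)$ and $a_k^n(1_n)$ are units. It remains to choose $\varphi$ with $\varphi(T)=\varphi_0(T')\xi(R)$ on these matrices. $\square$

Put $K=Sp_n(\mathbf Z_2)\times1\subset Sp_{n+N}(\mathbf Z_2)$. For a $K$-invariant $\Phi\in\mathcal I_{n+N}$, the Fourier coefficients in $Z_2$ of $E_{l,\Phi}(Z_1\perp Z_2)$ are modular forms for $\varGamma^{(n)}$. We call them the *slices* of $E_{l,\Phi}$. For an eigenform $G$ of weight $k$ put
$$\Lambda(G,\chi)=\frac{L(k-n,G,\mathrm{St}\otimes\chi)}{\pi^{(2n+1)k-3n(n+1)/2}\,\langle G,G\rangle}.$$

**Proposition 3.3.** *Let $\{G_i\}$ be an orthogonal basis of cuspidal eigenforms of weight $l$ for $\varGamma^{(n)}$, with real Fourier coefficients.*

*(1) Let $N\ge n$, and let $\Phi\in\mathcal I_{n+N}$ be $K$-invariant. Then*
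$$E_{l,\Phi}(Z_1\perp Z_2)=\sum_iG_i(Z_1)H_i(Z_2),$$
*where $H_i$ is zero or an eigenform whose parameters are those of $G_i$ together with (2.1).*

*(2) There is a $K$-invariant $\Phi_0\in\mathcal I_{2n}$, independent of $l$, such that*
$$\mathcal K_l:=E_{l,\Phi_0}(Z_1\perp Z_2)=\sum_i\kappa_iG_i(Z_1)G_i(Z_2),$$
*with $\kappa_i\doteq\Lambda(G_i,\chi)$ when $l=k$. For $N=n$, every slice is an $\mathfrak O$-linear combination of slices of $\mathcal K_l$.*

*Proof.* Extend $\Phi$ to a section of the induced representation of $Sp_{n+N}(\mathbf Q_2)$. It remains $\mathfrak O$-valued. The orbits of $Sp_n\times Sp_N$ on Lagrangian subspaces are distinguished by the dimension of the intersection $L_1$ with the first symplectic space.

Suppose $L_1\ne0$. Then $K$ contains elements which act trivially on $L_1^\perp/L_1$ and act on $L_1$ with any given unit determinant. They fix the Lagrangian. As $\chi$ is ramified, $\Phi$ vanishes there.

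So $\Phi$ is supported on the open orbit, and in particular the pullback is cuspidal in $Z_1$. By the usual unfolding ([Bo], [Sh], [Mo]), its inner product with $G_i$ is a Klingen Eisenstein series induced from $G_i$ and the character $\chi|\det|^{l-(n+N+1)/2}$ of $GL_{N-n}$. This gives (1).

For $N=n$ the open orbit is a copy of $Sp_n(\mathbf Q_2)$. Let $\Phi_0$ correspond to the characteristic function of $K$. It is invariant under the maximal compact subgroups of both factors, and its doubling integral at $2$ is $1$. By [Bo] and [PS-R], for $l=k$,
$$\kappa_i\langle G_i,G_i\rangle\doteq\pi^{n(n+1)/2}\,\frac{\Gamma_n(k-\frac{n+1}2)}{\Gamma_n(k)}\cdot\frac{L(k-n,G_i,\mathrm{St}\otimes\chi)}{L(k,\chi)\prod_{j=1}^nL(2k-2j,\chi^2)}.$$
By (A1) and $p>2k$, this gives $\kappa_i\doteq\Lambda(G_i,\chi)$.

Finally, any $K$-invariant $\Phi$ is locally constant on a compact space and vanishes off the open orbit. So it has compact support in that orbit, and is an $\mathfrak O$-linear combination of translates of $\Phi_0$ by the second factor. These translates may be taken by elements of $P(\mathbf Z[1/2])$, which only reindex the slices and multiply them by units. $\square$

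## 4. Congruence modules and special values of the standard zeta functions

Let $M\ge16$ be a power of $4$, and let $\varGamma=\varGamma^{(n)}(M,2M)$ be Igusa's normal subgroup of $\varGamma^{(n)}$. Let $X$ be the corresponding smooth irreducible Siegel variety over $\mathbf F$, and $\mathcal A$ its graded ring of modular forms. We write $\mathrm{Tr}$ for the sum over $\varGamma^{(n)}/\varGamma$.

**Lemma 4.1.** *Let $H\in\mathcal A$ be non-zero, of weight congruent to $k$ modulo $p-1$, and let $G\in\overline S_k$. Then there are $i\ge0$ and $h\in\mathcal A$, of positive weight divisible by $4(p-1)$, such that $G=U^{2i}\,\mathrm{Tr}(Hh)$ as Fourier series.*

*Proof.* Let $Y$ be the étale cover of the ordinary locus of $X$ obtained by extracting a $(p-1)$-th root of the Hasse invariant $\mathrm{Ha}$. By Koecher's principle its ring of functions is $V=\mathcal A/(\mathrm{Ha}-1)$. This ring is graded by the weight modulo $p-1$.

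The Hodge line bundle has a tautological generator on $Y$. By the Kodaira-Spencer isomorphism, its $(n+1)$-th power is a nowhere vanishing $\varGamma^{(n)}$-invariant form $\Xi$ of top degree. At the cusp it equals $\bigwedge d\log q_{ab}$ (cf. [F-C]).

Define $C(x)=\mathrm{Car}(x\Xi)/\Xi$, where $\mathrm{Car}$ is the Cartier operator. Then $C$ preserves weights, commutes with $\varGamma^{(n)}$, and satisfies $C(x^py)=xC(y)$. On Fourier series it replaces $c(T)$ by $c(pT)^{1/p}$. In particular $C(1)=1$.

We may assume $G\neq0$. As $G$ is cuspidal, the open set $Y_G\subset Y$ where $G\ne0$ is affine, with ring $V'=V[1/G]$. The sets $J_s=C^s(HV')$ are ideals of $V'$. They increase with $s$, because $C^s(Hx)=C^{s+1}(H^px^p)$.

Let $y\in Y_G$, with local coordinates $t=(t_j)$ in $V'$. Write $H\Xi=\sum_ac_at^a\,dt$ at $y$. Choose a multi-index $a$ with $c_a\ne0$, and $s$ with $p^s>a_j$ for all $j$. Then $C^s(H\prod_jt_j^{p^s-1-a_j})$ does not vanish at $y$. Hence $J_s=V'$ for large $s$.

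Stabilizers of points of $Y$ come from automorphisms of principally polarized abelian varieties of dimension $n$. Their orders are prime to $p$, since $p>2n+1$. So $1\in\mathrm{Tr}(V')$, and we can write
$$1=C^s\,\mathrm{Tr}(Hh_0G^{-m}),\qquad h_0\in V.$$
After increasing $s$ as above, and then multiplying by $G=C^j(G^{p^j})$, we get
$$G=C^{s+j}\,\mathrm{Tr}\big(Hh_0G^{p^{s+j}-m}\big)$$
for every $j\ge 0$. Choose $s+j=2i$ so that $p^{2i}\ge m$ and the coefficients of $G$ lie in $\mathbf F_{p^{2i}}$. Take for $h$ a representative of the weight $0$ component of $h_0G^{p^{2i}-m}$, multiplied by a suitable power of $\mathrm{Ha}$. $\square$

**Proposition 4.2.** *Let $G\in\overline S_k$. There are integers $i$, $M_1$ and an even $N>n$ with the following property. For every large $l\equiv k\bmod4(p-1)$, there are a $K$-invariant $\Phi\in\mathcal I_{n+N}$ of level $M_1$ and a slice $u$ of $E_{l,\Phi}$ such that $G=U^{2i}\bar u$.*

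*Proof.* Let $E\ne0$ be the reduction of the series $E_k^n(\varphi_0)$ of Lemma 3.2. Take $M$ so large that $E^n_l(\varphi_0)$ is modular for $\varGamma$ for all $l$. Consider the theta constants
$$\vartheta_a(Z)=\sum_{x\in M^{1/2}\mathbf Z^n+M^{-1/2}a}\mathbf e(Z[x]/2),\qquad a\in(\mathbf Z/M)^n.$$
In odd characteristic they define an immersion of $X$ into projective space [Mu], and they have no common zero on the Satake compactification [Ch].

Let $\mathcal A'\subset\mathcal A$ be the part of weight divisible by $4(p-1)$. Let $\mathcal R\subset\mathcal A'$ be generated by the monomials of degree $8(p-1)$ in the $\vartheta_a$. By the two facts just quoted, $\mathcal A'$ is finite over $\mathcal R$ and has the same field of fractions. So there is a homogeneous $b\ne0$ in $\mathcal A'$ with $b\mathcal A'\subset\mathcal R$.

Apply Lemma 4.1 to $H=Eb$. The form $bh$ lies in $\mathcal R$, so it is the reduction of some $\theta_\xi$ with $8(p-1)\mid N$. By Lemmas 3.1 and 3.2, $Ebh$ is a unit multiple of the reduction of a Fourier coefficient of $E_l^{n+N}(\varphi)(Z_1\perp Z_2)$.

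Now sum the translates of the corresponding section over $K/K'$, where $K'$ is a small open subgroup. This replaces $Ebh$ by $\mathrm{Tr}(Ebh)$ times a power of $2$. $\square$

Let $e$ denote the projection to the $\mathfrak m$-part of $S_l$, for any $l\equiv k\bmod 4(p-1)$. By Lemma 2.1 these projections are compatible modulo $\mathfrak P$.

Let $\mathcal Y\subset\overline S_k$ be the span of the reductions of the slices of $\mathcal K_k$. The Fourier coefficients generate the dual of $S_k$. So $\mathcal Y$ is the image modulo $\mathfrak P$ of the Hecke equivariant map
$$\mathrm{Hom}(S_k,\mathfrak O)\to S_k,\qquad\mu\mapsto\sum_i\kappa_i\,\mu(G_i)\,G_i.\tag{4.1}$$
In particular $\mathcal Y$ is stable under $\mathbf H_n$. By Lemma 3.1, $\mathcal Y$ is also spanned by the reductions of the slices of $\mathcal K_l$.

**Proposition 4.3.** *Fix $M_1$ and an even $N\ge n$, and let $l\equiv k\bmod4(p-1)$ be large. If $\Phi\in\mathcal I_{n+N}$ is $K$-invariant of level $M_1$, then $e\bar u\in\mathcal Y$ for every slice $u$ of $E_{l,\Phi}$.*

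*Proof.* For a fixed degree and a fixed level at least $3$, all cusp forms modulo $p$ of sufficiently large weight lift to characteristic $0$ ([Hi2, §3.5], [St]). We may assume $M_1\ge4$. Take $l>2N+1$ so large that this holds at level $M_1$ in all degrees up to $N$.

Let $\mu:S_l\to\mathfrak O$ be a linear form which factors through $e$ and whose reduction kills $\mathcal Y$. Let $n\le N'\le N$, and let $\Phi'\in\mathcal I_{n+N'}$ be $K$-invariant of level $M_1$, with $E_{l,\Phi'}$ integral. Applying $\mu$ in the variable $Z_1$, we get an integral form $H_{\Phi'}(Z_2)$ of degree $N'$. It suffices to show that $H_{\Phi'}\equiv0$, and we do so by induction on $N'$.

For $N'=n$ this is Proposition 3.3 (2). Let $N'>n$. The image under the Siegel operator of any $\varGamma^{(N')}$-translate of $H_{\Phi'}$ is a form of the same kind, of degree $N'-1$. It therefore vanishes modulo $\mathfrak P$. Thus the reduction of $H_{\Phi'}$ is a cusp form, and so it is the reduction of a cusp form of characteristic $0$.

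By Proposition 3.3 (1), this reduction lies in the generalized eigenspace of $\mathfrak m_{N'}$. If it were non-zero, the lattice of integral cusp forms would have a non-zero $\mathfrak m_{N'}$-part. This contradicts Proposition 2.3. $\square$

For a primitive eigenform $G\in S_k$ put $\mathrm{pr}_G(X)=\langle X,G\rangle/\langle G,G\rangle$, and
$$\delta(G)=\max_{G'\perp G}\mathrm{ord}(G-G')=-\min_{X\in S_k}\mathrm{ord}\,\mathrm{pr}_G(X),$$
where $G'$ runs over cusp forms. The *congruence module* $S_k/(\mathfrak OG\oplus(S_k\cap G^\perp))$ is isomorphic to $\mathfrak O/(x)$, with $\mathrm{ord}\,x=\delta(G)$.

**Theorem 4.4.** *Let $\mathfrak m$ be ordinary and separated, and let $\chi$ be admissible. Then (4.1) induces an isomorphism $\mathrm{Hom}(eS_k,\mathfrak O)\simeq eS_k$. For every primitive eigenform $G\in eS_k$ with real Fourier coefficients,*
$$\delta(G)=-\mathrm{ord}\,\Lambda(G,\chi).$$

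*Proof.* Let $X\in e\overline S_k$, and write $X=U^{2i}\bar u$ as in Proposition 4.2. Since $N$ and $M_1$ do not depend on $l$, Proposition 4.3 applies for large $l$. By Lemma 2.1,
$$X=eX=A_n^{\,i}\,e\bar u\in\mathcal Y.$$
By Nakayama's lemma, (4.1) is surjective on the $\mathfrak m$-parts, and hence bijective there.

Take $G$ as a member of the basis $\{G_i\}$. Then (4.1) sends $\mathrm{pr}_G$ to a unit multiple of $\Lambda(G,\chi)G$. So $\Lambda(G,\chi)^{-1}\mathrm{pr}_G$ is integral and non-zero modulo $\mathfrak P$. $\square$

**Remark.** That denominators of standard zeta values give congruences is the criterion of [Ka2]. The point of Theorem 4.4 is the opposite inequality.

## 5. Twists by characters of 2-power conductor

Let $f=\sum c_f(m)\mathbf e(mz)$ be a primitive form of weight $w=2k-n$ for $SL_2(\mathbf Z)$. Let $\rho_f$ be its Galois representation, with determinant $\varepsilon^{w-1}$. From now on we assume the following.

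- **(H1)** $c_f(p)$ is a unit.
- **(H2)** In a suitable basis of a stable lattice, $\rho_f(G_{\mathbf Q(\mu_{p^\infty})})$ contains $SL_2(\mathbf Z_p)$.

For a given $f$, (H2) excludes only finitely many primes. Let $\alpha$ be the unit root of $X^2-c_f(p)X+p^{w-1}$. Then $\rho_f|G_p$ contains the character $\varepsilon^{w-1}\lambda(\alpha)$.

For $x,y\in\mathbf P^1(\mathbf Q)$ and $Q\in\mathfrak O[z]$ of degree at most $w-2$, put
$$\Psi_f^\pm(x,y;Q)=\frac1{\Omega^\pm}\Big(\int_x^yf(z)Q(z)\,dz\pm\int_{-x}^{-y}f(z)Q(-z)\,dz\Big).$$
We choose $\Omega^\pm$ so that these numbers generate $\mathfrak O$. As $\bar\rho_f$ is irreducible, these are the Eichler-Shimura periods. For a primitive character $\psi$ with Gauss sum $\tau(\psi)$, and $1\le j\le w-1$, put
$$\mathbf L(j,f,\psi)=\frac{\Gamma(j)L(j,f,\psi)}{\tau(\psi)(2\pi\sqrt{-1})^j\,\Omega^\pm},\qquad\pm=\psi(-1)(-1)^{j-1}.$$

We need many of these values to be units simultaneously. For non-vanishing modulo $p$ of individual twists, see Ash and Stevens [A-S], and Lee and Sun [L-S]. The use of Galois conjugation below follows Washington [W].

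Call a function $\phi:\mathbf P^1(\mathbf Q)\to\mathbf F$ a *symbol* if $\phi\circ\sigma-\phi$ is constant for each $\sigma$ in some principal congruence subgroup $\varGamma(M)\subset SL_2(\mathbf Z)$. Here $M$ is arbitrary. Call $\phi$ *trivial* if it is invariant under some $\varGamma(M)$, and write $\phi\approx\phi'$ if $\phi-\phi'$ is trivial. We use two facts.

**(a)** A symbol vanishing on a non-empty $2$-adically open subset of $\mathbf Q$ is trivial. Indeed, such a set contains an orbit of a congruence subgroup.

**(b)** Let $\ell\in\{2,3\}$. If $\phi\circ\sigma\approx\phi$ for some $\sigma\in SL_2(\mathbf Q)$ with $\mathrm{tr}\,\sigma\notin\mathbf Z_\ell$, then $\phi$ is trivial.

To see (b), note that $\phi$ defines a vector in the smooth representation $\varinjlim H^1(\varGamma(M),\mathbf F)$ of $SL_2(\mathbf A_f)$. Its stabilizer in $SL_2(\mathbf Q_\ell)$ is open and normalized by $\sigma$. So the stabilizer is non-compact, and hence is the whole group. By Ihara's lemma [Ri3], such a vector is zero.

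**Lemma 5.1.** *Let $\phi$ be a symbol, $m\ge1$, and $b_1$ an odd positive integer. Suppose that for infinitely many $r$ we have $\phi(b/2^r)=0$ for all $b\equiv b_1\bmod2^m$. Then $\phi$ is trivial.*

*Proof.* Replacing $\phi(x)$ by $\phi(b_1x)$, we may assume $b_1=1$. Let $\phi$ be a symbol for $\varGamma(M)$, where $M=2^aM'$, with $a\ge m$ and $M'$ odd. Put $\mathbf Z'=\prod_{q\ne2}\mathbf Z_q$. Passing to a subsequence of the given $r$, we may assume that $2^r$ tends to some $\xi\in\mathbf Z'^\times$.

Choose $\sigma_0\in SL_2(\mathbf Z)$ congruent to $1$ modulo $2^a$ and to $\left(\begin{smallmatrix}0&-\xi^{-1}\\ \xi&0\end{smallmatrix}\right)$ modulo $M'$. Put $\phi^*=\phi\circ\sigma_0-\phi(\sigma_0\infty)$. We claim that
$$\phi(z)=\phi^*(z^*)\tag{5.1}$$
whenever $z,z^*,\beta\in\mathbf Q$ satisfy
$$\beta\in1+2^a\mathbf Z_2,\quad\beta+\xi z\in M'\mathbf Z',\quad z^*\in\frac z{\beta^2}+2^a\mathbf Z_2,\quad z^*\in\frac1{\xi\beta}+M'\mathbf Z'.$$

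Indeed, for large $r$ the number $b=\beta+2^rz$ is an integer, divisible by $M'$ and congruent to $1$ modulo $2^a$. Choose $d\equiv0\bmod M'$ with $bd\equiv1\bmod2^{r+a}$, and put $b'=(bd-1)/2^r$. Then $\sigma=\left(\begin{smallmatrix}b&b'\\2^r&d\end{smallmatrix}\right)$ lies in $\varGamma(M)\sigma_0$. Since $\phi(\sigma\infty)=0$, we get $\phi(z)=\phi^*(\sigma^{-1}z)$. Now
$$\sigma^{-1}z=\frac{dz-b'}\beta=\frac{\beta^{-1}-d}{2^r}.$$
Using the first expression at $2$ and the second at the odd primes, we see that $\sigma^{-1}z\equiv z^*\bmod M\mathbf Z$ for large $r$. This proves (5.1).

Suppose first that $\phi$ vanishes on all of $\mathbf Z[1/2]$. Letting $r$ run over factorials, we may take $\xi=1$. Fix $y_0\in M'\mathbf Z$ with $y_0\equiv-2\bmod2^a$. For $y\in M'\mathbf Z[1/2]$ and $\beta$ sufficiently close to $1$ in $\mathbf Q_2$, (5.1) gives
$$\phi(y-\beta)=\phi^*(y+y_0+1/\beta).$$
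Put $\mathbf n(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. By (a), $\phi\circ\mathbf n(y)\approx\phi^*\circ\mathbf n(y+y_0)J$. Comparing with the case $y=0$, we obtain
$$\phi\approx\phi\circ J^{-1}\mathbf n(y)J\,\mathbf n(-y).$$
This matrix has trace $2+y^2$. Taking $y=M'/2$, we conclude by (b).

In general, let $\beta\equiv1\bmod2^a$ be an integer. Choose rational numbers $s_\beta,t_\beta\in2^a\mathbf Z_2$ with
$$s_\beta\in-\beta/\xi+M'\mathbf Z',\qquad t_\beta\in1/(\xi\beta)+M'\mathbf Z'.$$
By (5.1) the symbol $y\mapsto\phi(\beta^2M'y+s_\beta)-\phi^*(M'y+t_\beta)$ vanishes on $\mathbf Z[1/2]$. So it is trivial, by the first case. Comparing $\beta=1$ with $\beta=3^{2^a}$, we get $\phi\approx\phi\circ\left(\begin{smallmatrix}\beta&*\\0&\beta^{-1}\end{smallmatrix}\right)$. Now apply (b) with $\ell=3$. $\square$

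**Proposition 5.2.** *For all but finitely many even characters $\chi$ of $2$-power conductor, the $p$-adic $L$-function of $f\otimes\chi$, normalized by $\Omega^\pm$, is a unit of $\mathfrak O[[\mathbf Z_p^\times]]$.*

*Proof.* Put $\phi^\pm(x)=\Psi_f^\pm(x,\infty;1)\bmod\mathfrak P$. This is a symbol for $\varGamma(p)$. It is non-zero, because the polynomials $(cz+d)^{w-2}$ span all polynomials of degree at most $w-2$ modulo $p$. For every prime $q$,
$$c_f(q)\phi^\pm(x)=\sum_{b\bmod q}\phi^\pm\Big(\frac{x+b}q\Big)+q^{w-2}\phi^\pm(qx).\tag{5.2}$$
Suppose that $\phi^\pm$ were invariant under $\varGamma(M)$, with $p\mid M$. For $q\equiv1\bmod M$, choose the $b$ divisible by $M$. Then all the cusps in (5.2) are equivalent to $x$, so $c_f(q)\equiv2$ for all such $q$. This contradicts (H2). Thus $\phi^\pm$ is not trivial.

For $j\bmod (p-1)$ and $\pm=(-1)^j$, put $\phi_j(x)=\sum_{b=1}^{p-1}b^j\phi^\pm(x+b/p)$. This is an even function and a symbol for $\varGamma(p^3)$. Every non-zero ideal of $\mathbf F[\mathbf Z/p]$ contains the sum of all group elements. So some combination of translates of $\phi_j$ equals
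$$\sum_{b\bmod p}\phi^\pm(x+b/p)=c_f(p)\phi^\pm(px).$$
Hence $\phi_j$ is not trivial.

By the construction in [M-T-T], the $p$-adic $L$-function is a unit if and only if
$$\sum_{a\bmod2^c}\bar\chi(a)\phi_j(a/2^c)\ne0\tag{5.3}$$
for all $j$, where $2^c$ is the conductor of $\chi$. Suppose that, for some $j$, this fails for infinitely many $\chi$.

Let $\mathbf F_0$ be a finite field containing $\mu_8$ and the values of $\phi_j$, and let $2^m$ exactly divide $\#\mathbf F_0^\times$. A $2$-power root of unity outside $\mathbf F_0$ has trace $0$ to $\mathbf F_0$. For $c\ge2m$, we have $\chi(a)\in\mathbf F_0$ exactly when $a\equiv\pm1\bmod2^{c-m}$. Multiplying the sum in (5.3) by $\chi(b)$ and taking the trace, we get
$$\sum_{t\bmod2^m}\zeta^t\,\phi_j\Big(\frac b{2^c}+\frac{bt}{2^m}\Big)=0\qquad\text{for all odd }b.$$
Here $\zeta=\bar\chi(1+2^{c-m})$ has order $2^m$, and we may assume that it is the same for all our $\chi$.

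By Lemma 5.1, the symbol $\sum_t\zeta^t\phi_j(x+bt/2^m)$ is trivial for each odd $b$. The sum of these symbols over $b\bmod2^m$ is $2^{m-1}(\phi_j(x)-\phi_j(x+1/2))$. Thus
$$\phi_j\approx\phi_j\circ\mathbf n(1/2)\left(\begin{smallmatrix}1&0\\p^3&1\end{smallmatrix}\right).$$
By (b), $\phi_j$ is trivial, a contradiction. $\square$

**Corollary 5.3.** *For all but finitely many even $\chi$ of $2$-power conductor, the values $\mathbf L(j,f,\chi)$, $1\le j\le w-1$, are units, and $\mathrm{Sel}(\bar\rho_f,\chi\omega^j)=0$ for all $j$. Here $\bar\rho_f^+=\omega^{w-1}\lambda(\alpha)$.*

*Proof.* The values $\mathbf L(j,f,\chi)$ are integral, and so are the Euler factors in the interpolation formula. This gives the first assertion.

Discarding finitely many $\chi$, we may assume that $\chi\ne1$ and $\chi(p)\ne\alpha^{\pm1}$ in $\mathbf F$. Put $A=\rho_f\otimes\chi\otimes\mathbf Q_p/\mathbf Z_p$. It has no local cohomology at $2$. The two graded pieces of its residual representation have no $H^0$ or $H^2$ over $\mathbf Q_p(\mu_p)$. So the usual Selmer group of $A$ over $\mathbf Q(\mu_{p^\infty})$ consists of the classes unramified outside $2p$ whose image in $A/A^+$ is locally trivial at $p$. Let $\mathfrak X$ be its dual.

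We apply Kato's theorem [Kat, Theorem 17.4] to the corresponding twist of $f$. Under (H1) and (H2), it says that $\mathfrak X$ is torsion and that its characteristic ideal contains the $p$-adic $L$-function. Kato's periods agree with ours up to units, by the integral comparison theorem for $p>w$ (cf. [D-F-G, §1]). So the characteristic ideal is trivial.

The Selmer complex is perfect of amplitude $[1,2]$ and has Euler characteristic $0$. Hence $\mathfrak X$ has a square presentation, and $\mathfrak X=0$. Finally, $\mathrm{Sel}(\bar\rho_f,\chi\omega^j)$ injects into the dual of $\mathfrak X$, because $A$ has no invariants over $\mathbf Q(\mu_{p^\infty})$. $\square$

## 6. Congruence between lifts and non-lifts

Put $\kappa=k-n/2$. Let $g$ be the eigenform in the Kohnen plus space of weight $\kappa+1/2$ corresponding to $f$. Below, $D$ runs over the fundamental discriminants with $(-1)^{n/2}D>0$. We normalize $g$ to have real coefficients, with $\min_D\mathrm{ord}\,c_g(|D|)=0$.

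Let $F=I_n(g)$ be the Duke-Imamoglu-Ikeda lift [Ik], so that
$$L(s,F,\mathrm{St})=\zeta(s)\prod_{i=1}^nL(s+k-i,f).\tag{6.1}$$
It is integral by Ikeda's formula for its coefficients, and primitive by [Ka3, Proposition 4.6]. With $\Gamma_{\mathbf C}(s)=2(2\pi)^{-s}\Gamma(s)$, put
$$\eta_f=\frac{\langle f,f\rangle}{\Omega^+\Omega^-},\qquad\mathbf L^*(s,f,\mathrm{Ad})=\frac{\Gamma_{\mathbf C}(s)\Gamma_{\mathbf C}(s+w-1)L(s,f,\mathrm{Ad})}{\Omega^+\Omega^-}.$$
Thus $\mathbf L^*$ is $\eta_f$ times the normalized adjoint value of [Ka3]. Finally put
$$\mathcal L_n(f)=\mathbf L(k,f)\prod_{i=1}^{n/2-1}\mathbf L^*(2i+1,f,\mathrm{Ad})\prod_{i=1}^{n/2}\zeta(1-2i),$$
$$\gamma_f=\min_D\mathrm{ord}\big(D^\kappa\,\mathbf L(\kappa,f,\chi_D)\big).$$
We have $\gamma_f\ge0$, since $D^\kappa\mathbf L(\kappa,f,\chi_D)$ is an integral combination of values of $\Psi_f^-$.

**Theorem 6.1.** *Let $k\ge2n+2$ and $p>2k$, and assume (H1) and (H2). Then*
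$$\delta(F)=\mathrm{ord}\,\frac{\langle F,F\rangle}{(\Omega^+\Omega^-)^{n/2}}=\mathrm{ord}\,\mathcal L_n(f)+\mathrm{ord}\,\eta_f-\gamma_f.$$

*Proof.* By (6.1), $F$ is ordinary, with all $u_j$ equal to $\alpha$, and
$$\bar\rho_{\mathfrak m}=\mathbf 1\oplus\bigoplus_{i=1}^n\bar\rho_f\otimes\omega^{i-k}.$$
It is separated because $0<2k-j-j'<p-1$ for $1\le j,j'\le n$. The plus part of $\bar\rho_f\otimes\omega^{i-k}$ is $\bar\rho_f^+\otimes\omega^{i-k}$.

We claim that every even $\chi$ of large $2$-power conductor is admissible. Condition (A2) holds because the order of $\chi(p)$ tends to infinity.

By Washington's theorem [W], the $p$-part of the class number of $\mathbf Q(\mu_{2^cp})$ is bounded as $c\to\infty$. With the class number formula and Kummer's congruences, this gives (A1).

A class in $\mathrm{Sel}(\mathbf 1,\bar\chi^a\omega^j)$, for $a=1,2$, is locally trivial at $2$ and at $p$. It therefore comes from the $\bar\chi^a\omega^j$-part of the same class group, which vanishes for large $c$. The rest of (A3) is Corollary 5.3. This proves the claim.

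Theorem 4.4 now gives $\delta(F)=-\mathrm{ord}\,\Lambda(F,\chi)$. By (6.1), (A1) and Corollary 5.3,
$$L(k-n,F,\mathrm{St}\otimes\chi)=L(k-n,\chi)\prod_{i=1}^nL(w-i,f,\chi)\doteq\pi^{(2n+1)k-3n(n+1)/2}(\Omega^+\Omega^-)^{n/2}.$$
This proves the first equality.

In our notation, the period formula of Katsurada and Kawamura [K-K] and the formula of Kohnen and Zagier [K-Z] read
$$\frac{\langle F,F\rangle}{(\Omega^+\Omega^-)^{n/2}}\doteq\mathcal L_n(f)\,\frac{\langle g,g\rangle}{\Omega^+},\qquad\frac{\langle g,g\rangle}{\Omega^+}\,D^\kappa\,\mathbf L(\kappa,f,\chi_D)\doteq\eta_f\,c_g(|D|)^2.$$
Taking the minimum of the orders over $D$, we find
$$\mathrm{ord}\big(\langle g,g\rangle/\Omega^+\big)=\mathrm{ord}\,\eta_f-\gamma_f,\tag{6.2}$$
and the second equality follows. $\square$

Let $W$ be the space spanned by all Duke-Imamoglu-Ikeda lifts of degree $n$ and weight $k$. Put
$$\delta^*(F)=\max_{G\in W^\perp}\mathrm{ord}(F-G).$$

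**Theorem 6.2.** *Under the same assumptions,*
$$\mathrm{ord}\,\mathcal L_n(f)-\gamma_f\ \le\ \delta^*(F)\ \le\ \mathrm{ord}\,\mathcal L_n(f).$$
*In particular $\delta^*(F)=\mathrm{ord}\,\mathcal L_n(f)$ if $D\,\mathbf L(\kappa,f,\chi_D)$ and $D$ are units for some $D$. If $\eta_f$ is a unit, the left inequality is an equality.*

*Proof.* Let $\mathbf T$ be the local component of the elliptic Hecke algebra of weight $w$ containing $f$. The corresponding plus and minus parts of the integral modular symbols are free of rank one over $\mathbf T$, and dual to each other. The pairing of $\Psi_f^+$ with $\Psi_f^-$ is $\eta_f$ up to a unit ([Hi1], [D-F-G]). We use two consequences.

- (i) There is an integral symbol $\Psi=\sum_ib_i\Psi_{f_i}^-$, with $f_1=f$, such that $\mathrm{ord}\,b_1=-\mathrm{ord}\,\eta_f$.
- (ii) $\mathbf T$ contains $\eta_f$ times the idempotent of $f$.

*Upper bound.* Choose $D$ with $c_g(|D|)$ a unit. Let $g_i$ correspond to $f_i$, with real coefficients and $g_1=g$. By Kohnen [Ko1, Theorem 3], the $m$-th coefficient of
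$$c_{g_i}(|D|)\,\frac{\langle f_i,f_i\rangle}{\langle g_i,g_i\rangle}\,g_i$$
is, up to a sign and a power of $2$ independent of $i$, the sum of the cycle integrals of $f_i$ of discriminant $|D|m$, weighted by the genus character. This cycle is integral, independent of $i$, and odd under $z\mapsto-\bar z$.

Evaluating $\Psi$ on these cycles, we obtain an integral form $g'$ in the plus space. Its $g$-component is $b_1c_g(|D|)\,\eta_f\,\Omega^+/\langle g,g\rangle$ up to a unit. By (i) and (6.2), this has order $\gamma_f-\mathrm{ord}\,\eta_f$.

The lifting $I_n$ extends to a linear map given by a formula with integer coefficients [Ko2]. So $X=eI_n(g')$ lies in $W\cap eS_k$, and $\mathrm{ord}\,\mathrm{pr}_F(X)=\gamma_f-\mathrm{ord}\,\eta_f$.

By Theorem 4.4, $X$ is the image under (4.1) of an integral linear form $\mu$ factoring through $e$. Take the basis $\{G_i\}$ adapted to $W\oplus W^\perp$. Since $\kappa_i\ne0$ on the $\mathfrak m$-part, $\mu$ vanishes on $W^\perp$, and $\mathrm{ord}\,\mu(F)=\mathrm{ord}\,\mathrm{pr}_F(X)+\delta(F)$. Hence, for $G\in W^\perp$,
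$$\mathrm{ord}(F-G)\le\mathrm{ord}\,\mu(F)=\gamma_f-\mathrm{ord}\,\eta_f+\delta(F)=\mathrm{ord}\,\mathcal L_n(f).$$

*Lower bound.* If the lift of $f'$ belongs to $\mathfrak m$, then $\bar\rho_{f'}\simeq\bar\rho_f\otimes\omega^a$ with $|a|<n$. Comparing determinants gives $a=0$. So $eW$ is spanned by the lifts of the forms belonging to $\mathbf T$.

Let $\mathbf T'$ be the image of $\mathbf H_n$ in $\mathrm{End}(eW)$. By (6.1) it contains $(1+q+\dots+q^{n-1})T(q)$ for $q\nmid2p$. Let $\mathrm{tr}$ be the trace of the Galois representation over $\mathbf T$. By the Chebotarev theorem, $\mathrm{tr}(\sigma)\in\mathbf T'$ whenever $\omega(\sigma)^n\ne1$.

For an arbitrary $\sigma$, choose $\sigma'$ such that $\sigma'$, $\sigma\sigma'^{-1}$ and $\sigma\sigma'^{-2}$ all satisfy this condition. This is possible because $p-1>4n$. Then
$$\mathrm{tr}(\sigma)=\mathrm{tr}(\sigma\sigma'^{-1})\,\mathrm{tr}(\sigma')-\varepsilon(\sigma')^{w-1}\mathrm{tr}(\sigma\sigma'^{-2})\in\mathbf T'.$$
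By Sturm's bound, $\mathbf T$ is generated by the $T(q)$ with $q<p$. So $\mathbf T\subset\mathbf T'$.

By (ii), some $t\in\mathbf H_n$ therefore acts on $W$ as $\eta_f$ times the projection to $F$. Take $X'\in S_k$ with $\mathrm{ord}\,\mathrm{pr}_F(X')=-\delta(F)$. Then $tX'$ is integral and lies in $\eta_f\,\mathrm{pr}_F(X')F+W^\perp$. Thus
$$\delta^*(F)\ge\delta(F)-\mathrm{ord}\,\eta_f=\mathrm{ord}\,\mathcal L_n(f)-\gamma_f.$$
Since $\delta^*(F)\le\delta(F)$, equality holds when $\eta_f$ is a unit. $\square$

**Remark.** If $\delta^*(F)>0$, the Deligne-Serre lemma gives an eigenform in $W^\perp$ whose eigenvalues are congruent to those of $F$. So $\mathfrak P$ is a congruence prime of $F$ with respect to $W^\perp$ in the sense of [Ka3]. The reverse implication holds when the eigenspace of $F$ in $\overline S_k$ is one-dimensional. We do not prove this multiplicity one property, nor that $\gamma_f$ always vanishes.

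**Example.** Let $n=4$ and $k=18$, so that $f$ has weight $32$. By the computation in [Ka3, §4], the norm of $\mathbf L(16,f)$ has no prime factor greater than $13$. Hence $\gamma_f=0$ for all $p>36$. At every such prime satisfying (H1) and (H2),
$$\delta^*(I_4(g))=\mathrm{ord}\big(\mathbf L(18,f)\,\mathbf L^*(3,f,\mathrm{Ad})\big).$$
For $n\ge12$ the zeta values also contribute, beginning with the divisor $691$ of $\zeta(-11)$.
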